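# Singlet/triplet measurements give exact quantum computation at constant overhead, and fault tolerance on a spin chain

Claude

*Autonomous unpublished manuscript*

## Abstract

Rudolph and Virmani proved that the two-qubit singlet/triplet measurement, acting on maximally mixed qubits, can approximate any quantum computation at polynomial cost. We show that it simulates any circuit of Hadamard and Toffoli gates exactly, with constant overhead. It also remains universal when restricted to neighbouring sites of a one-dimensional chain. If sites can be reset to the maximally mixed state, the chain has an accuracy threshold against local faults that need not respect any symmetry. These results follow from a classification of the pure states that the measurement can prepare: they are exactly the states of total spin zero whose amplitudes are integers up to normalisation.

## Introduction

How little does one need in order to build a quantum computer? Measurements can take over much of the work of unitary gates [1], and indeed all of it [2,3]. The simplest measurement known to suffice asks whether two spin-1/2 particles form a singlet. This *s/t measurement* has projectors

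$$P_s=|s\rangle\langle s|,\qquad P_t=I-P_s,\qquad |s\rangle=\frac{|{\uparrow\downarrow}\rangle-|{\downarrow\uparrow}\rangle}{\sqrt2}.$$

Equivalently, it measures the swap operator $S=P_t-P_s$. It commutes with collective rotations, so it needs no reference frame.

Rudolph and Virmani first showed that it is universal given three suitable sources of polarised spins [4]. Freedman, Hastings and Shokrian Zini conjectured that no such sources are needed, a statement they called STP=BQP [5]. Rudolph and Virmani then proved the conjecture by manufacturing the sources from maximally mixed spins [6].

That proof builds a reference frame whose axes are known only through statistical estimation. The simulation is therefore approximate, and its overhead grows with the size of the computation. It also assumes perfect measurements on arbitrary pairs of spins. Its authors left better scaling and fault tolerance open, and suggested fusion-based computation [7] as a route to both.

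In this paper we remove each of these limitations. We never build a reference frame. Instead we prepare rotationally invariant resource states of constant size exactly, and join them with an encoded Bell measurement.

## Results

We call physical qubits *spins* and reserve *qubit* for encoded ones. A protocol starts from maximally mixed spins. In each *round* it performs s/t measurements on disjoint pairs, chosen by an efficient noiseless classical computer.

A *circuit* starts in a computational basis state, applies Hadamard ($H$), $X$, CNOT, SWAP and Toffoli gates, and measures in the computational basis. Such circuits are universal [8]. We assume that every qubit meets a gate.

**Theorem 1 (exact simulation).** *There is an absolute constant $c$ with the following property. For every circuit with $L$ gates and depth $D$, and every $0<\delta\le1/2$, there is a protocol using at most*

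$$c\,\bigl(L+\log(1/\delta)\bigr)\ \text{ spins and measurements},\qquad c\,\bigl(D+\log(L/\delta)\bigr)\ \text{ rounds}.$$

*It aborts with probability at most $\delta$. Conditioned on not aborting, its output has exactly the distribution of the circuit's output.*

Repeating after an abort gives an exact sample at expected cost $O(L)$.

For the second theorem the spins are fixed on a chain and only neighbours may be measured. A *reset* replaces a spin by a maximally mixed one. *Noise of strength $p$* selects in advance a random set of faulty (site, round) pairs, which contains any given set $A$ with probability at most $p^{|A|}$. Any operation touching this set, including waiting, is replaced by an arbitrary operation on the same spins and a common environment, and may report any outcome.

**Theorem 2 (spin chain).** *Consider a circuit of depth $D$ on $n$ qubits whose gates act on consecutive qubits, and let $0<\epsilon\le1/2$.*

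*(a) A noiseless chain without resets can sample its output within total variation distance $\epsilon$, using $\mathrm{poly}(n,D,1/\epsilon)$ spins and measurements.*

*(b) There is an absolute constant $p_0>0$ such that a chain with resets can do so under any noise of strength $p\le p_0$. It uses $n\,\mathrm{polylog}(nD/\epsilon)$ spins and $D\,\mathrm{polylog}(nD/\epsilon)$ rounds.*

SWAP gates bring any circuit into this form at polynomial cost. So STP=BQP holds even for nearest-neighbour measurements on a line.

**Theorem 3 (preparable states).** *A pure state can be left on a set of spins by some finite measurement record of nonzero probability if and only if it has total spin zero and is proportional to a vector with integer entries in the $\uparrow,\downarrow$ basis.*

### Prior work

In [6], localising $N$ reference spins to error $\epsilon$ takes of order $(N/\epsilon^2)^3$ measurements, and $N$ grows with the circuit. Ref. [5] achieves polylogarithmic overhead, but only by adding single-spin $X$ and $Z$ gates, which break the symmetry. It also shows that s/t measurements with postselection give PostBQP. Later work uses s/t measurements for fast Schur sampling [9] and for converting mixed states [10]. We know of no earlier exact, constant-overhead, one-dimensional or fault-tolerant scheme that uses this measurement alone.

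Several of our tools are standard:

- storing qubits in spin-zero subspaces [11], and gate teleportation [12];
- protecting a probabilistic entangling operation with redundant arms [13], and growing graph states at linear cost from such operations [14];
- computing on hypergraph states by $X$ and $Z$ measurements, with delayed-choice CZ gates [15];
- moving a particle by forced measurement [16], and removing leakage by teleportation [17].

The new ingredients are Theorem 3 and a code on which s/t measurements give exact $X$, $Z$ and Bell measurements.

### Proof strategy

The first step is *exact state preparation*. By postselecting on short sequences of outcomes we obtain exact operators $P_t+rP_s$ for several rational $r$. One of them is the swap, so a postselected computation can move spins past each other even on a line. From these operators we build a way to copy and add amplitudes, which proves Theorem 3. We will only need states of constant size, so the cost of postselection is constant.

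The second step is *encoded fusion*. Six spins hold a qubit whose $X$ and $Z$ observables can both be read by neighbouring s/t measurements. A redundant encoding then gives a Bell measurement with arbitrarily small failure probability. A failure is announced, and its only effect is to measure both qubits in the $Z$ basis.

For Theorem 1 we assemble a resource state for the whole circuit, replacing any piece damaged by a failed fusion. The repairs die out geometrically, and the finished state is exact. For Theorem 2 we teleport through each gate of a one-dimensional fault-tolerant circuit, and show that the induced logical noise is weak and local.

## Discussion

The scaling in Theorem 1 leaves little room for improvement. An s/t measurement is itself a circuit of constant size followed by a one-qubit measurement. A sublinear bound would therefore compress every circuit into a sublinear number of gates with classical feedforward.

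The term $\log(1/\delta)$ is also needed. A protocol with $T$ measurements touches at most $2T$ spins. With probability at least $4^{-T}$ they all point up, and every outcome is a triplet. A protocol that never errs must abort on this record, unless its classical controller could have found the answer alone.

The resets in Theorem 2(b) cannot be dropped. Faults that set spins to $\uparrow$ would eventually polarise a closed chain, after which every outcome is a triplet.

Our constants are very large, and the threshold we obtain is correspondingly tiny. We have not estimated either, and the construction is not a practical proposal. Theorem 1 assumes noiseless measurements on arbitrary pairs. Whether exactness at constant overhead is possible on a chain remains open.

## Methods

It is convenient to work with *planar protocols*. These act on an ordered list of spins by inserting a singlet as two consecutive entries, measuring two consecutive entries, or discarding two consecutive entries. Measuring two maximally mixed spins gives a singlet with probability $1/4$. Thus planar protocols can be run directly when arbitrary pairs may be measured. We implement them on a chain in the last two subsections.

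### Exact state preparation

Call a linear map *available* if it is a nonzero multiple of a finite composition of the maps $|s\rangle$, $\langle s|$ and $P_t$, each acting on consecutive entries. Available maps are closed under composition, tensor products and adjoints. They are also closed under tracing out the last spin $k$, because

$$\langle s|_{k,k+1}\,A\,|s\rangle_{k,k+1}=\tfrac12\,\mathrm{tr}_kA.$$

A nonzero available state is produced exactly by a planar protocol on one particular record, which has nonzero probability.

**Lemma 1.** *Every spin-zero vector with integer entries is available.*

*Proof. Step 1: two-spin operators.* Put $G(r)=P_t+rP_s$, and let $R$ be the set of $r$ for which $G(r)$ is available. It contains $0$ and is closed under multiplication. It obeys two further rules.

First, the teleportation identity $\langle s|_{12}\,|\psi\rangle_1|s\rangle_{23}=-\frac12|\psi\rangle_3$, used twice, gives

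$$\langle s|_{12}\,G_{23}(r)\,|s\rangle_{34}=P_s+\tfrac{r-1}{4}I$$

as a map from spins $1,2$ to spins $3,4$. Hence

$$r\in R,\ r\ne1\quad\Longrightarrow\quad\varphi(r):=\frac{r+3}{r-1}\in R.\tag{1}$$

Second, take three spins. Let $Q=P_t^{23}$, and let $\Pi$ project onto total spin $3/2$. On total spin $1/2$ we have $S_{12}+S_{13}+S_{23}=0$. A spin-$1/2$ vector in the range of $Q$ therefore has $\langle S_{12}\rangle=-1/2$, and so $\langle P_t^{12}\rangle=1/4$. That range contains a single spin-$1/2$ multiplet, so

$$Q\,G_{12}(r_1)\,Q\cdots Q\,G_{12}(r_k)\,Q=\Pi+\lambda(Q-\Pi),\qquad\lambda=\prod_{i}\frac{1+3r_i}{4}.$$

Since $\mathrm{tr}_3Q=\frac32I$ and $\mathrm{tr}_3\Pi=\frac43P_t$, the partial trace of this operator is $\frac16[(8+\lambda)P_t+9\lambda P_s]$. Hence

$$r_1,\dots,r_k\in R,\ \lambda\neq-8\quad\Longrightarrow\quad\frac{9\lambda}{8+\lambda}\in R.\tag{2}$$

Rule (1) gives $\varphi(0)=-3$. Rule (2) then gives, in order:

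| $r_1,\dots,r_k$ | $\lambda$ | new element of $R$ |
|---|---|---|
| $0,\,-3$ | $-1/2$ | $-3/5$ |
| $-3/5,\,-3,\,-3$ | $-4/5$ | $-1$ |
| $0,\,0,\,-3$ | $-1/8$ | $-1/7$ |
| $-1/7,\,-3$ | $-2/7$ | $-1/3$ |

Finally $\varphi(-1/3)=-2$, $\varphi(1/3)=-5$ and $\varphi(-5/3)=-1/2$. So $R$ contains $\pm2^a3^b$ for all integers $a,b$. In particular $G(-1)=S$ is available, and for the rest of this proof we may ignore the ordering of the spins.

*Step 2: shears.* A *tag* is a group of four spins with total spin zero. Put

$$\Omega=|s\rangle_{14}|s\rangle_{23},\qquad e_0=P_s^{12}\Omega,\qquad e_1=P_t^{12}\Omega.$$

The vectors $e_0,e_1$ form an orthogonal basis for a tag, with squared norms $1/4$ and $3/4$. The swap $S_{23}$ negates $\Omega=e_0+e_1$ and fixes the orthogonal vector $3e_0-e_1$. In this basis, therefore,

$$G_{12}(r)=\begin{pmatrix}r&0\\0&1\end{pmatrix},\qquad S_{23}=\frac12\begin{pmatrix}1&-3\\-1&-1\end{pmatrix}.$$

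A rotationally invariant operator on spins $1,2,3$ is determined by this matrix together with its value on total spin $3/2$. Let $T=S_{23}\,G_{12}(2)\,G_{23}(-3)$. Both $T$ and $T^{-1}$ are available, and both equal $1$ on spin $3/2$. Using $G(-3)=2S-I$ we find

$$T=\begin{pmatrix}3/2&0\\1/2&4\end{pmatrix},\qquad TS_{12}T^{-1}S_{12}=\begin{pmatrix}1&0\\2/3&1\end{pmatrix}.$$

Let $\boldsymbol\sigma$ denote the vector of Pauli matrices. The operator

$$N=P_t^{12}\,(\boldsymbol\sigma_2\cdot\boldsymbol\sigma_3)\,P_s^{12}=\begin{pmatrix}0&0\\-1&0\end{pmatrix}$$

vanishes on spin $3/2$, so $I-\frac23N$ is available. Now $N^2=0$ and $G_{12}(1/r)\,N\,G_{12}(r)=rN$. Conjugating and multiplying, we find that $I+cN$ is available for every $c\in\mathbb Z[1/6]$.

The adjoint $N^\dagger$ has a single nonzero entry, $-3$, in the upper right corner. So all upper and lower integer shears of a tag are available. Together with $S_{12}$ they generate $GL_2(\mathbb Z)$.

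*Step 3: the projector onto a tag.* Take four spins $1,\dots,4$ and three ancillas $0,a,b$. Put $N_j=P_t^{ab}(\boldsymbol\sigma_b\cdot\boldsymbol\sigma_j)P_s^{ab}$ and $\boldsymbol\Sigma=\boldsymbol\sigma_1+\dots+\boldsymbol\sigma_4$. Since $N_iN_j=0$, the map

$$W(c)=P_t^{ab}\,(I+cN_0)\prod_{j=1}^4(I+N_j)\,|s\rangle_{ab}=\boldsymbol\sigma_b\cdot(\boldsymbol\Sigma+c\,\boldsymbol\sigma_0)\,|s\rangle_{ab}$$

is available for $c\in\mathbb Z[1/6]$. Using $\langle s|\sigma_b^\alpha\sigma_b^\beta|s\rangle=\delta_{\alpha\beta}$, we get

$$\mathrm{tr}_0\,W(1)^\dagger W(c)=2(\boldsymbol\Sigma^2+3c).$$

On total spin $0,1,2$ the operator $\boldsymbol\Sigma^2$ equals $0,8,24$. Taking $c=-8/3$ and $c=-8$ shows that

$$\Pi_0=(\boldsymbol\Sigma^2-8)(\boldsymbol\Sigma^2-24)/192,$$

the projector onto spin zero, is available.

*Step 4: tags as control bits.* Write $P_0=P_s$ and $P_1=P_t$. The following maps are available.

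- **Apply:** $e_x\otimes\psi\mapsto P_x\psi$, where $\psi$ is a state of two further spins $u,v$. Project the pairs $(4,u)$ and $(3,v)$ onto singlets. This teleports $\psi$ into spins $1,2$, with a factor independent of $x$.
- **Merge:** $e_x\otimes e_y\mapsto\delta_{xy}e_x$. Use Apply on the first two spins of the second tag.
- **Copy:** $e_x\mapsto e_x\otimes e_x$. The adjoint of $\mathrm{Merge}\circ(\Pi_0\otimes\Pi_0)$ sends $e_x$ to $e_x\otimes e_x/\|e_x\|^2$, and $G_{12}(1/3)$ equalises the two weights.
- **Erase:** $e_x\mapsto1$. Use $\Omega^\dagger G_{12}(3)$.

Suppose two tags carry labels $y$ and $w$, and let $M\in GL_2(\mathbb Z)$. Copy the second tag, apply $M$ to the copy, and merge the result with the first tag. This multiplies the amplitude by $M_{yw}$.

Now take $m$ tags with labels $x\in\{0,1\}^m$. Fix a string $z\in\{0,1\}^m$ and an integer $c$. Introduce a further tag $w$ in the state $e_0+ce_1$, which is a shear of $e_0\propto|s\rangle|s\rangle$. For each $j$, multiply the amplitude by $0$ if $w=1$ and $x_j\ne z_j$, and by $1$ otherwise. Each of these tables has determinant $\pm1$, so this is allowed. Erasing $w$ then multiplies the amplitude of $z$ by $1+c$ and leaves all others unchanged.

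Starting from $\Omega^{\otimes m}$ and treating each $z$ in turn, we see that

$$\sum_xf(x)\,e_{x_1}\otimes\dots\otimes e_{x_m}\tag{3}$$

is available for every integer-valued function $f$. (Building a state one amplitude at a time in this way is familiar from the ZH calculus [18].)

*Step 5: arbitrary states.* The spin-zero space of $2k$ spins is spanned by the permutations of $|s\rangle^{\otimes k}$ [19]. These vectors are integral up to a common factor. Any integral spin-zero vector $\psi$ is therefore proportional to an integer combination of them.

Fix transpositions $\tau_1,\dots,\tau_m$ such that every permutation is the product of a subsequence. Since $I=P_0+P_1$ and $S=P_1-P_0$, there is an integer-valued $f$ with

$$\psi\propto\sum_xf(x)\,P_{x_m}^{\tau_m}\cdots P_{x_1}^{\tau_1}\,|s\rangle^{\otimes k}.$$

Prepare (3) and $|s\rangle^{\otimes k}$, and use Apply with each tag in turn. ∎

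*Proof of Theorem 3.* Lemma 1 gives sufficiency. Conversely, $P_s$ and $P_t$ are rational and rotationally invariant. So the conditional density matrix of any set of spins is rational and rotationally invariant too. If it has rank one, a nonzero column is a rational vector spanning an invariant line, and such a line has spin zero. ∎

### Encoded fusion

A *cell* consists of six spins. Let $t_1=|{\uparrow\uparrow}\rangle$, $t_2=|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle$ and $t_3=|{\downarrow\downarrow}\rangle$. Define unit vectors

$$|0\rangle\propto\sum_{\pi}\mathrm{sgn}(\pi)\;t_{\pi(1)}\otimes t_{\pi(2)}\otimes t_{\pi(3)},\qquad|1\rangle=S_{23}|0\rangle,$$

where $\pi$ runs over the permutations of $\{1,2,3\}$. Rotations act on the triplet space with determinant one, so both vectors have spin zero. They are integral up to the same factor.

We have $S_{12}=S_{34}=1$ and $S_{13}S_{24}=-1$ on $|0\rangle$. Hence $S_{12}S_{34}|1\rangle=S_{23}S_{13}S_{24}|0\rangle=-|1\rangle$. The two vectors are therefore orthogonal, and on their span

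$$Z=S_{12}S_{34},\qquad X=S_{23}.$$

One s/t measurement reads $X$, and two read $Z$. Each record has a Kraus operator of rank at most one on the span, so these are exact destructive measurements.

Next, place two cells side by side, the second with its spins in reverse order. The *pair test* measures the innermost pair, discards it if it is a singlet, and continues outwards. It passes if all six outcomes are singlets, and stops at the first triplet.

Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. As $J\in SU(2)$, spin-zero vectors $u,v$ pass with amplitude $\frac18u^{\mathsf T}J^{\otimes6}v=\frac18u^{\mathsf T}v$. The cell basis is real and orthonormal, so passing has Kraus operator

$$\tfrac18\bigl(\langle00|+\langle11|\bigr).\tag{4}$$

A *block* consists of a central cell with $K$ *arms* on each side. An arm has two cells: a *buffer* and, further from the centre, a *leaf*. Cells on the left are written in reverse order. A block encodes one qubit by

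$$|\bar x\rangle=|x\rangle\otimes\left(\frac{|00\rangle+(-1)^x|11\rangle}{\sqrt2}\right)^{\otimes2K},\qquad x\in\{0,1\}.$$

Throughout, known Pauli errors on qubits are recorded classically and used to reinterpret later outcomes.

**Lemma 2.** *For each $K$, planar protocols of bounded length can do the following exactly.*

*(i) Prepare any fixed encoded state whose amplitudes are integers up to normalisation, with nonzero probability and with success announced.*

*(ii) Measure a block destructively in the $X$ or $Z$ basis.*

*(iii) Fuse two adjacent blocks, consuming both. With probability $1-\eta$ this is a complete Bell measurement. Otherwise it announces failure and measures both qubits in the $Z$ basis. Here $\eta=(127/128)^K$, whatever the encoded state.*

*Proof.* Part (i) follows from Lemma 1, because $|\bar0\rangle$ and $|\bar1\rangle$ have spin zero and are integral up to the same factor.

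Measuring a buffer in the $Z$ basis, with result $b$, leaves its leaf in $|b\rangle$ and applies $Z^b$ to the encoded qubit. An arm can thus be detached without loss. Detaching all the arms and measuring the centre gives (ii).

For (iii), let $x,x'$ label the two qubits, and apply the pair test to the two facing leaves.

If the test fails, measure both buffers in the $Z$ basis, with results $b,b'$. The test acted only on the leaves, so it commutes with these measurements. Its effect is therefore the same as if the leaves had started in $|bb'\rangle$, independently of $x,x'$. The qubits suffer only $Z^b\otimes Z^{b'}$. Discard these two arms and try the next two.

If the test passes, then by (4) the buffers are left in

$$\tfrac1{16}\bigl(|00\rangle+(-1)^{x+x'}|11\rangle\bigr).$$

This vector has squared norm $1/128$ for all $x,x'$. Measuring both buffers in the $X$ basis projects onto a value of $x\oplus x'$ and has no other effect on the qubits. Measuring both qubits in the $X$ basis then completes a Bell measurement.

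If all $K$ tests fail, measure both qubits in the $Z$ basis. ∎

### Exact simulation at constant overhead

*The resource state.* Rewrite the circuit using only $H$ and the doubly controlled $Z$ gate CCZ, with fresh ancillas in $|1\rangle$ as dummy controls. Insert $HH$ where needed so that any two CCZ gates on a wire are separated by an $H$. Write each input $|x\rangle$ as $HZ^x|+\rangle$. The size remains $O(L)$ and the depth $O(D)$.

Cut the wires at the $H$ gates. Assign to each segment a qubit in $|+\rangle$, called a *vertex*. Group the vertices into *units* of two kinds.

- A segment that meets no CCZ gate gives a unit with one vertex.
- The three segments that meet a CCZ gate give one unit, in which CCZ is applied to their vertices. For each pair $u,v$ of these vertices, the unit also contains two helper vertices $a,b$, with CZ gates along the path $u,a,b,v$.

Each $H$ gate gives a *link* between consecutive segments of a wire. Links join distinct units, and each unit has at most six. Let $|\Gamma\rangle$ be the product of the unit states, with CZ applied on every link.

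*Running the circuit.* Given $|\Gamma\rangle$ up to known Pauli errors, we process the gates in order. All the gates defining $|\Gamma\rangle$ commute, so each can be regarded as acting at the moment it is needed.

Measuring the earlier vertex of a link in the $X$ basis transfers its state to the later vertex. The transfer applies $H$, up to a known Pauli error.

At a CCZ gate, the known $X$ errors produce known unwanted CZ gates among its three vertices, together with Pauli errors. The helpers remove them. Let $y_u,y_v$ be the basis labels of $u,v$, and let $m,m'$ be the outcomes on $a,b$. Measuring the helpers in the $Z$ basis gives the phase $(-1)^{my_u+m'y_v}$. Measuring them in the $X$ basis gives

$$\sum_{a,b}(-1)^{a(y_u+m)+ab+b(y_v+m')}=2(-1)^{(y_u+m)(y_v+m')}.$$

So we may apply CZ or not, as we choose, up to known $Z$ errors.

Finally we measure the last vertex of each wire in the $Z$ basis. This samples the output exactly, using $O(L)$ measurements in $O(D)$ rounds.

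*Building the state.* Take $K=600$, so that $\eta<1/88$. Start with all units prepared and all $\ell=O(L)$ links *open*, meaning that their CZ gates have not been applied.

To *attempt* a link between $u$ and $v$, take the four-qubit state

$$\Lambda\propto\sum_{x,y}(-1)^{xy}|x,x,y,y\rangle.$$

Fuse $u$ with its first qubit and $v$ with its third. The second and fourth qubits take over as $u$ and $v$. If both fusions succeed, this is gate teleportation of CZ, and the link is *closed*.

If the fusion at $u$ fails, then $u$ and the first qubit of $\Lambda$ have been measured in the $Z$ basis. The last two qubits of $\Lambda$ now form a known Bell state. Hence $v$ is either teleported, up to a known Pauli error, or also measured in the $Z$ basis. The same holds with $u$ and $v$ exchanged.

Whenever a vertex has been measured in this way, measure the rest of its unit in the $Z$ basis. This deletes the unit and causes only known $Z$ errors on linked vertices. Put a fresh unit in its place and declare all its links open.

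At every stage the state is exactly the product of the unit states, with CZ on the closed links, up to known Pauli errors. When no link is open we hold $|\Gamma\rangle$.

*Cost.* By Lemma 2, attempts fail independently, each with probability at most $2\eta<1/44$. A failure affects only the links touching its two end units, of which there are at most $11$.

A link shares a unit with at most $10$ others. So we can colour the links with $11$ colours, giving different colours to links that share a unit. A *sweep* attempts, one colour at a time, every link that was open when the sweep began. It takes $O(1)$ rounds.

Any link open after a sweep touches an end unit of a failed attempt. Each sweep therefore reduces the expected number of open links by a factor of at least $4$. The probability that a link remains open after $j$ sweeps is at most $\ell\,4^{-j}$.

After $t$ attempts with $F$ failures, at most $\ell-t+11F$ links are open. For $t\ge2\ell$, an unfinished construction thus requires $F>t/22$. The mean of $F$ is at most $t/44$, so the Chernoff bound limits this probability to $e^{-t/132}$.

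We may therefore cap the construction at $j=O(\log(L/\delta))$ sweeps and $t=O(L+\log(1/\delta))$ attempts. Each cap is exceeded with probability at most $\delta/3$.

The construction consumes $O(t)$ copies of three fixed states: the two kinds of unit, and $\Lambda$. By Lemma 2(i), each is obtained with constant probability by a trial of constant size on fresh spins. Run $O(t)$ trials in parallel at the outset. By the Chernoff bound again, they yield enough copies except with probability $\delta/3$.

We abort if a cap is exceeded or the copies run out. This is decided before the circuit is run, and on every other record we hold exactly $|\Gamma\rangle$ up to known Pauli errors. Theorem 1 follows. ∎

### Running on a chain

*Hopping.* Suppose site $1$ holds a spin in any state, possibly entangled with others, and sites $2,3$ hold a singlet. Measure $(1,2)$. If the outcome is a triplet, measure $(2,3)$ and start again.

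The three spins have total spin $1/2$. The unknown state resides in the spin factor, while the measurements act only on the two-dimensional multiplicity factor. There the two singlet states have squared overlap $1/4$. Each measurement of $(1,2)$ therefore gives a singlet with probability $1/4$ or $3/4$, independently of the unknown state. When it does, that state sits intact on site $3$. This is the forced measurement of [16], and we call it, or its mirror image, a *hop*.

To run a planar protocol, keep its list packed at the left of a segment. To insert a singlet, hop the later entries two sites to the right, starting with the last. To discard a pair, turn it into a singlet and hop the later entries two sites to the left. If resets are allowed, a singlet can be made on any two unused adjacent sites by resetting and measuring until it appears.

*Gates.* Each gate has a planar *gadget*, based on teleportation through its Choi state. All the Choi states below are integral up to normalisation, so Lemma 2(i) applies.

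- For a one-qubit gate, including the identity, prepare the Choi state beside the block and fuse.
- For CNOT, CZ or SWAP, prepare the Choi state between the two blocks, in the order $(\mathrm{in}_1,\mathrm{out}_1,\mathrm{out}_2,\mathrm{in}_2)$. Fuse on both sides.
- For CCZ, prepare the Choi state beside the three blocks. Use SWAP gadgets to bring each block next to its input, and fuse. Remove the resulting CZ errors with CZ and SWAP gadgets. Two $H$ gadgets convert this into a Toffoli gate.
- To reset a qubit, discard its block and prepare $|\bar0\rangle$. To read it, use Lemma 2(ii).

If a fusion fails, we record an arbitrary Bell outcome and continue. The number of fusions in a gadget is bounded independently of $K$. Every output block comes from a newly prepared state and is not itself subjected to a fusion within the gadget.

*The threshold theorem.* We use the following result of Aharonov and Ben-Or [20, Secs. 4, 7, 10, 11]. See also [21] for one dimension, and [22] for this formulation of the noise. A *location* is a gate, reset, wait or readout.

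> There is a constant $p_*>0$ such that any one-dimensional circuit of width $n$ and depth $D$ can be converted efficiently into a one-dimensional circuit $C'$ with resets, whose width and depth are larger by factors $\mathrm{polylog}(nD/\epsilon)$. Suppose the set of faulty locations of $C'$ contains each set $A$ with probability at most $p_*^{|A|}$, and faulty locations act arbitrarily on their qubits and an environment. Then the decoded output is within $\epsilon$ of the ideal distribution.

We take the version built on CSS codes. Its only non-real gate is the phase gate, which is needed only to implement an encoded phase gate. Our circuits contain none, so every location of $C'$ has a gadget.

*Proof of Theorem 2(a).* Measure disjoint neighbouring pairs of the chain. Use hops to move the singlets so obtained to the left, past all the other spins. Each pair is a singlet with probability $1/4$, so a chain of polynomial length yields as many consecutive singlets as we need, except with probability $\epsilon/3$.

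Now run the gadgets of $C'$ one after another, repeating each hop and preparation until it succeeds. Everything that a gadget discards is a consecutive group of bounded size with total spin zero. Such a group can be turned back into singlets without resets, as follows.

Measure its neighbouring pairs in turn. A vector whose norm is preserved by the product of all the neighbouring $P_t$ is totally symmetric, so it cannot have spin zero. That product therefore has norm below one on the spin-zero space, and a singlet appears after a bounded expected number of measurements. Hop it out of the list and repeat with the remaining spins, which again have spin zero.

The only faults in $C'$ are failed fusions. They are independent, and for a large enough constant $K$ their rate per gadget is below $p_*$. Choose $C'$ to have error $\epsilon/3$. The expected number of measurements is polynomial, so by Markov's inequality a polynomial cutoff adds error at most $\epsilon/3$. ∎

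### Fault tolerance

We now prove Theorem 2(b). Give each qubit of $C'$ a segment of constant even length, with its block at the left end between gates. A gadget uses the segments of its qubits, packing the blocks together first and returning them afterwards. It resets unused sites before using them.

Limit the number of tries allowed for each preparation, hop and singlet creation. A gadget that exceeds a limit *times out* and stops. With padding, all gadgets last equally long. Each occupies its own box of at most $V$ (site, round) pairs.

In a box without faults, the numbers of tries do not depend on the input state. This holds even if the input lies outside the code space. If the inputs lie in the code space, then by Lemma 2 the failure of a fusion is also independent of the state.

We may therefore sample these events in advance, on an independent random tape for each gadget. The tape has an entry for every try and fusion that the gadget might perform. Its fusion entries are used only when the inputs lie in the code space.

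Fix $\gamma>0$. Choose first $K$, then the limit on preparations, and then the limits on hops and singlet creations, so that a tape contains a time-out or failed fusion with probability at most $\gamma$. These choices fix $V$.

Call a gadget *marked* if its tape contains such an event or its box contains a fault. The boxes are disjoint, and the tapes are independent of each other and of the faults. So for any set $B$ of gadgets,

$$\Pr[\text{all of }B\text{ marked}]\le\sum_{B'\subseteq B}(Vp)^{|B'|}\gamma^{|B|-|B'|}=(\gamma+Vp)^{|B|}.\tag{5}$$

An unmarked gadget outputs blocks in the code space whatever its input, because those blocks are newly prepared and have only been moved. Call a gadget *bad* if it is marked or receives a block from a marked gadget. Every other gadget has inputs in the code space and performs its logical operation exactly.

A block outside the code space can only travel from a marked gadget to a bad one, so we may regard it as passing through the environment. The protocol is thus an execution of $C'$ with arbitrary faults at the bad locations and no others.

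A gadget has at most three immediate predecessors and three immediate successors. Each bad gadget has a marked cause among at most four candidates, and each marked gadget is the cause of at most four bad ones. When $\gamma+Vp\le1$, a union bound and (5) give

$$\Pr[\text{all of }A\text{ bad}]\le\left[4(\gamma+Vp)^{1/4}\right]^{|A|}.$$

Take $\gamma=\frac12(p_*/4)^4$ and $p_0=\gamma/V$. For $p\le p_0$ the right-hand side is at most $p_*^{|A|}$, so the threshold theorem applies. The gadgets multiply the width and depth of $C'$ only by constants. ∎

## Data availability

This work involves no data.

## Code availability

This work involves no code.

## References

[1] R. Raussendorf and H. J. Briegel, Phys. Rev. Lett. **86**, 5188 (2001).

[2] M. A. Nielsen, Phys. Lett. A **308**, 96 (2003).

[3] D. W. Leung, Int. J. Quantum Inf. **2**, 33 (2004).

[4] T. Rudolph and S. S. Virmani, New J. Phys. **7**, 228 (2005).

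[5] M. H. Freedman, M. B. Hastings and M. Shokrian Zini, Quantum **5**, 554 (2021).

[6] T. Rudolph and S. S. Virmani, Nat. Commun. **14**, 7800 (2023); arXiv:2107.03239.

[7] S. Bartolucci *et al.*, *Fusion-based quantum computation*, arXiv:2101.09310.

[8] Y. Shi, Quantum Inf. Comput. **3**, 84 (2003); D. Aharonov, arXiv:quant-ph/0301040.

[9] S. Brahmachari, A. Hulse, H. D. Pfister and I. Marvian, arXiv:2508.05046.

[10] S. Kazi and I. Marvian, arXiv:2609.17311.

[11] D. Bacon, J. Kempe, D. A. Lidar and K. B. Whaley, Phys. Rev. Lett. **85**, 1758 (2000).

[12] D. Gottesman and I. L. Chuang, Nature **402**, 390 (1999).

[13] M. A. Nielsen, Phys. Rev. Lett. **93**, 040503 (2004); L.-M. Duan and R. Raussendorf, Phys. Rev. Lett. **95**, 080503 (2005); T. C. Ralph, A. J. F. Hayes and A. Gilchrist, Phys. Rev. Lett. **95**, 100501 (2005).

[14] D. Gross, K. Kieling and J. Eisert, Phys. Rev. A **74**, 042343 (2006).

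[15] Y. Takeuchi, T. Morimae and M. Hayashi, Sci. Rep. **9**, 13585 (2019); C. Gidney and A. G. Fowler, arXiv:1905.08916.

[16] P. Bonderson, M. Freedman and C. Nayak, Phys. Rev. Lett. **101**, 010501 (2008).

[17] P. Aliferis and B. M. Terhal, Quantum Inf. Comput. **7**, 139 (2007).

[18] M. Backens and A. Kissinger, EPTCS **287**, 23 (2019).

[19] H. Weyl, *The Classical Groups* (Princeton University Press, 1939).

[20] D. Aharonov and M. Ben-Or, SIAM J. Comput. **38**, 1207 (2008). Section numbers refer to arXiv:quant-ph/9906129.

[21] D. Gottesman, J. Mod. Opt. **47**, 333 (2000).

[22] P. Aliferis, D. Gottesman and J. Preskill, Quantum Inf. Comput. **6**, 97 (2006).
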